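# The Cline–Hsing large deviation theorem by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cline and Hsing gave conditions, with no moment assumption, under which a sum of i.i.d. heavy-tailed random variables satisfies $P(S_n>s)\sim nP(X>s)$ uniformly in $s\ge t_n$. We give a short, self-contained proof. Integrating out one summand reduces both the upper and the lower bound to the mean of a single random variable, which tends to 1 in probability and has an explicit exponential majorant. No parameters have to be tuned. The proof also shows that one of the original hypotheses, the one that forces $-\log P(X>x)$ to be slowly varying, can be deleted.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. with distribution function $F$ and tail $\bar F=1-F>0$. Write $E[Y;A]=E[Y\mathbf 1_A]$ and
$$
S_n=\sum_{i\le n}X_i,\qquad M_n=\max_{i\le n}X_i,\qquad \psi=-\log\bar F,\qquad \mu_k(w)=E[X^k;\,|X|\le w].
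$$
We assume the following about the tail.

**(H1)** For $t\ge0$ we have $\psi(t)=b(t)+\int_0^t\eta(u)\,du$. Here $\eta(t)\downarrow0$, the function $b$ is bounded and measurable, and $b(yt)-b(t)\to0$ as $y\to1$ and $t\to\infty$.

Fix $\lambda\in(0,1)$ and constants $t_n\uparrow\infty$, and put
$$
a=a_n(s)=\psi(s)-\log n,\qquad \kappa=\kappa(s)=1\vee s\eta(\lambda s).
$$
Thus $s/\kappa=s\wedge(1/\eta(\lambda s))$. The conditions on $t_n$ are that, as $n\to\infty$,

**(H2)** $\displaystyle\ \sup_{s\ge t_n}\ \inf_{w\ge s/a}\ n\left(\frac{|\mu_1(w)|+a\mu_2(w)/s}{s/\kappa}+F(-w)\right)\to0,$

**(H3)** $\displaystyle\ \sup_{s\ge t_n}\ n\kappa\,\bar F(s/a)\to0.$

**Theorem.** *Under (H1)–(H3),*
$$
\lim_{n\to\infty}\ \sup_{s\ge t_n}\left|\frac{P(S_n>s)}{n\bar F(s)}-1\right|=0 .
$$

The main result of Cline and Hsing [5, Theorem 2.1] is this statement with one more hypothesis. Our (H1) is their (2.1)–(2.2), (H2) is their (2.3), and (H3) is their (2.5). Their remaining hypothesis (2.4) is displayed incompletely in [5]. Their Remark 3 and their use of their Lemma 4.1 show that it means
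$$
\sup_{s\ge t_n}\frac{1\vee\kappa\log\kappa}{a}\to0, \tag{$*$}
$$
with $a>0$ understood. Since we do not assume it, we obtain their theorem however (2.4) is read.

### Previous work

Results of this kind go back to Heyde [7] and A. V. Nagaev [8]; see the survey [9]. General criteria were given by Pinelis [10], Rozovskii [11], and Denisov, Dieker and Shneer [6]. The criterion in [6] applies to all subexponential laws. To use it one must first construct four auxiliary sequences, and the estimate for sums of small steps is among its hypotheses.

Berger, Birkner and Yuan [3] give sharp results for intermediate regularly varying tails in the domain of attraction of a stable law. The short arguments in [2] and [4] assume finite variance and give asymptotics on the logarithmic scale.

The only proof I know of the Cline–Hsing theorem in its stated generality is the original one. It truncates at $(1-\epsilon')s$ and applies Markov's inequality with exponent $(1+\epsilon)a/s$. The functions $\epsilon$ and $\epsilon'$ must meet four competing requirements [5, (4.6)–(4.9)]. For this purpose $\epsilon$ is taken to be a maximum of three terms, one of them supplied by a separate lemma, and $\epsilon'$ solves an equation involving $\log\epsilon$. Making and checking these choices occupies [5, (4.10)–(4.19)]. The lower bound is a separate Bonferroni argument with another cutoff and another limit.

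### What is new

1. **A simpler proof.** The functions $\epsilon,\epsilon'$, the auxiliary lemma and the Bonferroni argument all disappear. Both bounds come from the single inequality (3) below.
2. **One hypothesis fewer.** Condition $(*)$ is redundant. As a result the theorem also covers Weibull tails, which [5] explicitly leaves out.

Several ingredients are not new. I keep from [5] the scales $s/a$ and $s/\kappa$, the Chebyshev and Taylor estimates, and the use of the concavity of $\int_0^t\eta$. Separating the event that all summands are small is standard; see [6]. The variable $W$ below is a variant of the simulation estimator of Asmussen and Kroese [1], with a fixed threshold in place of the maximum. The last step is the argument of Scheffé's lemma. No result from the references is used in the proof.

## 2. Proof of the theorem

It suffices to prove that $P(S_n>s)\sim n\bar F(s)$ along an arbitrary sequence $s=s_n\ge t_n$. Limits are taken as $n\to\infty$, and inequalities are asserted for large $n$. The letter $C$ denotes positive constants depending only on $\lambda$ and $\sup|b|$. Put
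$$
r=s/a,\qquad h=(1-\lambda)s/\kappa,\qquad m=s-h .
$$
By definition $n\bar F(s)=e^{-a}$, $\ m\ge\lambda s$ and $h\eta(\lambda s)\le1$. Conditions (H2) and (H3) give $w=w_n\ge r$ such that
$$
d:=n\Big(|\mu_1(w)|+\frac{\mu_2(w)}r+s\bar F(r)\Big)=o(h),\qquad nF(-w)\to0,\qquad n\bar F(r)\to0. \tag{1}
$$
We also use
$$
a\to\infty,\qquad r=O(h). \tag{2}
$$
Both parts of (2) are immediate from $(*)$, so this section alone proves the Cline–Hsing theorem. Section 3 checks (2) without $(*)$. Note that (2) gives $0<r<m$.

Write $S=S_{n-1}$ and $M=M_{n-1}$, and define
$$
W=\frac{P(S_n>s,\ X_n>r\mid X_1,\dots,X_{n-1})}{\bar F(s)}=\frac{\bar F\big(r\vee(s-S)\big)}{\bar F(s)} .
$$
The $n$ events $\{S_n>s,\ X_i>r\}$ cover $\{S_n>s,\ M_n>r\}$. They become disjoint if we also require $X_j\le r$ for all $j\ne i$. By symmetry,
$$
E[W;\,M\le r]\ \le\ \frac{P(S_n>s)}{n\bar F(s)}\ \le\ EW+e^aP(S_n>s,\ M_n\le r). \tag{3}
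$$
We show that both outer expressions tend to 1.

### Step 1. $W\to1$ in probability

By (1), $S$ equals $\sum_{i<n}X_i\mathbf 1_{\{|X_i|\le w\}}$ with probability tending to 1. The second moment of this sum is at most
$$
n\mu_2(w)+n^2\mu_1(w)^2\le rd+d^2=o(h^2).
$$
Hence $S/h\to0$ in probability.

For $|x|\le h$ we have $s-x\ge\lambda s$, so the monotonicity of $\eta$ gives
$$
|\psi(s-x)-\psi(s)|\le|b(s-x)-b(s)|+|x|/h .
$$
By (H1), the right side is bounded, and it tends to 0 when $x=o(h)$. Therefore
$$
\bar F(m)\le C\bar F(s),\qquad W\to1\ \text{ in probability}. \tag{4}
$$
Since $P(M>r)\le n\bar F(r)\to0$, Fatou's lemma shows that the left side of (3) has lower limit at least 1.

### Step 2. The last term of (3) vanishes

We have $e^u-1\le u+Cu^2$ for all $u\le2/\lambda$. Since $w\ge r$, it follows for $0\le t\le2/(\lambda r)$ and all real $x$ that
$$
(e^{tx}-1)\mathbf 1_{\{x\le r\}}\le(tx+Ct^2x^2)\mathbf 1_{\{|x|\le w\}}.
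$$
Taking expectations,
$$
E[e^{tX}-1;\,X\le r]\le Ctd/n\qquad\text{for }0\le t\le2/(\lambda r). \tag{5}
$$
Markov's inequality with $t=2/r=2a/s$ now gives
$$
P(S_n>s,\ M_n\le r)\le e^{-ts}(1+Ctd/n)^n\le e^{-2a(1-Cd/s)}=o(e^{-a}),
$$
because $d=o(s)$ and $a\to\infty$. It remains to prove that $\limsup EW\le1$.

### Step 3. An exponential majorant

Define $c\ge0$ by
$$
e^{cm}\bar F(m)=\bar F(r).
$$
Then $e^{cm}\le\bar F(r)/\bar F(s)=n\bar F(r)e^a\le e^a$, so $cr\le s/m\le1/\lambda$. Thus $e^{cx}\bar F(x)\le C\bar F(r)$ at both ends of the interval $[r,m]$.

By (H1), $cx-\psi(x)$ differs from a convex function by the bounded function $b$. So the same bound, with a larger $C$, holds throughout $[r,m]$. Since $e^{cx}\le e^{1/\lambda}$ for $x\le r$, we obtain
$$
\bar F(r\vee x)\le C\bar F(r)e^{-cx}=C\bar F(m)e^{c(m-x)}\qquad\text{for all }x\le m. \tag{6}
$$

We use (6) twice. First, taking $x=s-S$ and using (4),
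$$
W\le Ce^{c(S-h)}\qquad\text{on }\{S>h\}. \tag{7}
$$
Second, by Fubini's theorem,
$$
E[e^{cX}-1;\ r<X\le m]\le\int_0^m ce^{cx}\bar F(r\vee x)\,dx\le Ccs\bar F(r)\le Ccd/n .
$$
Adding (5) with $t=c$ gives $E[e^{cX};X\le m]\le1+Ccd/n$. By independence,
$$
Z:=e^{c(S-h)}\mathbf 1_{\{M\le m\}}\qquad\text{satisfies}\qquad EZ\le e^{-c(h-Cd)}. \tag{8}
$$

### Step 4. Passing to the limit

By (7) and the trivial bound $W\le\bar F(r)/\bar F(s)$,
$$
EW\le E[W;\,S\le h]+C\,E[Z;\,S>h]+\frac{\bar F(r)}{\bar F(s)}\,P(M>m).
$$
On $\{S\le h\}$ we have $W\le\bar F(m)/\bar F(s)\le C$, so the first term tends to 1 by (4) and bounded convergence. The third term is at most $n\bar F(r)\bar F(m)/\bar F(s)\le Cn\bar F(r)$, which tends to 0.

For the second term put $q=e^{-ch}\in(0,1]$. Then (8) reads
$$
Z=q^{\,1-S/h}\mathbf 1_{\{M\le m\}},\qquad EZ\le q^{\,1-Cd/h}.
$$
The map $(q,z)\mapsto q^z$ is uniformly continuous on $[0,1]\times[\frac12,2]$. Hence $EZ\le q+o(1)$ and, by Step 1, $Z-q\to0$ in probability. Since $Z\le1$ on $\{S\le h\}$, bounded convergence gives $E[Z;\,S\le h]=q+o(1)$. Subtracting, we get $E[Z;\,S>h]\to0$.

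Thus $\limsup EW\le1$, and (3) proves the theorem. $\qquad\blacksquare$

## 3. Condition $(*)$ is not needed

We derive (2) from (H1) and (H3). Let $B=2\sup|b|$.

**Proof that $a\to\infty$.** Since $a_n(s)$ is nondecreasing in $s$, it suffices to show that $a_n(t_n)\to\infty$. Suppose instead that $a_n(t_n)\le K$ for infinitely many $n$. For such $n$, let $s$ be the first of $t_n,t_n+1,t_n+2,\dots$ with $a_n(s)\ge1$.

We have $\psi(t+1)-\psi(t)\le B+\eta(1)$ for $t\ge1$, so $1\le a_n(s)\le K\vee(1+B+\eta(1))$. Then $n\bar F(s/a)\ge n\bar F(s)=e^{-a}$ stays away from 0. This contradicts (H3).

**Proof that $r=O(h)$.** By (H3), $\psi(r)\ge\log n$ for large $n$. Since $\eta$ is nonnegative and nonincreasing,
$$
(\lambda s-r)\,\eta(\lambda s)\le\int_r^s\eta(u)\,du\le\psi(s)-\psi(r)+B\le a+B .
$$
As $r=o(s)$, this gives $\kappa=O(a)$, which is the same as $r=O(h)$. $\qquad\blacksquare$

**Example (Weibull tails).** Suppose that $EX=0$, $EX^2<\infty$ and $\bar F(x)\sim Ke^{-x^\rho}$, where $K>0$ and $0<\rho<1$. Then (H1) holds with $\eta(t)=\rho t^{\rho-1}$. Let $t_n/n^{1/(2-2\rho)}\to\infty$.

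Uniformly in $s\ge t_n$ we have $n=o(s^{2-2\rho})$, $\ a\sim s^\rho$ and $\kappa\asymp s^\rho$. Letting $w\to\infty$ shows that the infimum in (H2) is $O(n/s^{2-2\rho})$. The expression in (H3) is $O\big(s^2\exp(-\tfrac12s^{\rho(1-\rho)})\big)$. So the theorem applies, although $(*)$ fails.

This range for Weibull tails is classical; see [6, 8]. It now follows from the same statement and the same proof as the lognormal case treated in [5].

## References

1. S. Asmussen and D. P. Kroese, Improved algorithms for rare event simulation with heavy tails, *Adv. Appl. Probab.* 38 (2006), 545–558.
2. M. Bakhshizadeh, A. Maleki and V. H. de la Peña, Sharp concentration results for heavy-tailed distributions, arXiv:2003.13819.
3. Q. Berger, M. Birkner and L. Yuan, Collective vs. individual behaviour for sums of i.i.d. random variables: appearance of the one-big-jump phenomenon, arXiv:2303.12505.
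4. F. Brosset, T. Klein, A. Lagnoux and P. Petit, Large deviations at the transition for sums of Weibull-like random variables, arXiv:2007.08164.
5. D. B. H. Cline and T. Hsing, Large deviation probabilities for sums of random variables with heavy or subexponential tails, arXiv:2211.16340.
6. D. Denisov, A. B. Dieker and V. Shneer, Large deviations for random walks under subexponentiality: the big-jump domain, *Ann. Probab.* 36 (2008), 1946–1991.
7. C. C. Heyde, On large deviation probabilities in the case of attraction to a non-normal stable law, *Sankhyā Ser. A* 30 (1968), 253–258.
8. A. V. Nagaev, Integral limit theorems for large deviations when Cramér's condition is not fulfilled I, II, *Theory Probab. Appl.* 14 (1969), 51–64, 193–208.
9. S. V. Nagaev, Large deviations of sums of independent random variables, *Ann. Probab.* 7 (1979), 745–789.
10. I. F. Pinelis, Asymptotic equivalence of the probabilities of large deviations for sums and maximum of independent random variables (in Russian), *Trudy Inst. Mat. Sib. Otd. AN SSSR* 5 (1985), 144–173.
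11. L. V. Rozovskii, Probabilities of large deviations on the whole axis, *Theory Probab. Appl.* 38 (1994), 53–79.
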